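# Near-Optimal Lower Bounds for Lyapunov Dynamics of Approximate Nash Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that uncoupled dynamics for $N\times N$ games can have a Lyapunov function for $\epsilon$-approximate Nash equilibrium (for constant $\epsilon>0$) only if a state, a step, or an evaluation of the function takes $N^{2-o(1)}$ bits. There is no limit on the number of steps, and a step need only decrease the function with probability $N^{-o(1)}$.

## 1 Introduction

Can two players who know only their own payoffs move steadily towards a Nash equilibrium, if they may take as long as they like? We study the following setting.

- **Alice and Bob** hold payoff matrices $A,B\in[0,1]^{N\times N}$ of constant precision.
- **A state** consists of a pair of mixed strategies and any auxiliary memory.
- **A step** updates the state by a randomized communication protocol.
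- **A Lyapunov function** measures the progress of a state. It may depend on both matrices, and the players evaluate it by a deterministic protocol. Unless the strategies form an $\epsilon$-approximate Nash equilibrium, a step must decrease it with probability at least $p$.

The *cost* $C$ is the largest number of bits used by one state, one step, or one evaluation (see Section 1.3). Mixed strategies, payoff vectors and regret vectors all fit in $\tilde O(N)$ bits. Exchanging the matrices costs $O(N^2)$. We show that almost nothing can be saved over the latter.

**Theorem 1.** *There is an $\epsilon>0$ such that every Lyapunov dynamics for $\epsilon$-approximate Nash equilibrium in $N\times N$ games, with cost $C$ and progress probability $p$, satisfies $C/p\ge N^{2-o(1)}$.*

Göös and Rubinstein [GR18] proved that reaching an approximate equilibrium takes $N^{2-o(1)}$ bits *in total*. This still allows dynamics on mixed strategies that converge in about $N$ rounds. Theorem 1 says that no such dynamics has a cheaply evaluated Lyapunov function, even if it may run for exponentially many rounds. Their bound for square games is the case of a single step.

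| Guarantee | Cost | |
|---|---|---|
| Convergence, eventually | $O(\log^2N)$ | exhaustive search [LMM03] |
| Convergence within $N^{o(1)}$ steps | $N^{2-o(1)}$ | [GR18] |
| Lyapunov function with $p\ge N^{-o(1)}$, any number of steps | $N^{2-o(1)}$ | this paper |

**Table 1:** The cost of dynamics for approximate Nash equilibrium.

The theorem also limits attempts to find equilibria by minimizing a loss function. Spurious stationary points survive every smooth choice of loss, even with almost $N^2$ auxiliary parameters.

**Corollary 2.** *Fix $\delta>0$. Let $N$ be large, $k\ge\log d$, and $dk\le N^{2-\delta}$. Assign a pair of mixed strategies to each $\theta\in[0,1]^d$, and let*
$$L(\theta)=\Phi\big(\theta,F_A(\theta),G_B(\theta)\big).$$
*Here $\Phi$ is fixed, while $F_A,G_B:[0,1]^d\to[-1,1]^d$ depend arbitrarily on $A$ and on $B$, respectively. Suppose the partial derivatives of order at most two of all three maps are bounded by $2^k$. Then in some game there is a $\theta$ whose strategies are not an $\epsilon$-approximate Nash equilibrium, although $\|\theta-\Pi(\theta-\nabla L(\theta))\|_2\le 2^{-k}$. Here $\Pi$ is the projection onto $[0,1]^d$.*

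### 1.1 Background

Communication lower bounds rule out *fast* uncoupled dynamics [CS04, HM10]. They cannot rule out all dynamics, since several uncoupled procedures do converge by what amounts to exhaustive search [FY06, HM06]. Moreover, in a two-player game they cannot exceed the input size $O(N^2)$.

The classical positive results differ from exhaustive search in a second way: some quantity improves as play goes on. Better responses increase the potential of a potential game [MS96]. Regret matching shrinks the positive part of the regret vector [HM00]. Perturbed best-response dynamics has a Lyapunov function in zero-sum games [HS02]. Theorem 1 shows that no argument of this form reaches Nash equilibrium in general games, unless it handles almost as much information as the game itself.

The theorem has limits. It concerns dynamics that work for every game, and its $\epsilon$ is small. It does not cover Lyapunov functions that can be evaluated cheaply only with bounded error.

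### 1.2 Related work

**Communication complexity.** Babichenko and Rubinstein [BR17] gave the first polynomial lower bound for constant $\epsilon$, and [GR18] made the exponent optimal. We use the End-of-Line lower bound of [GR18] as a black box. Our game follows their design, but must accommodate randomized local protocols, so we give a full construction.

**Impossibility of dynamics.** Hart and Mas-Colell [HM03] ruled out a class of uncoupled dynamics whose state is the strategy profile. Milionis et al. [MPPS22] gave topological obstructions for continuous dynamics on profiles, including for approximate equilibria. We allow discontinuity, randomness and a large auxiliary memory, and require a Lyapunov function instead. For large $\epsilon$, descent on the regret [TS08] underlies polynomial-time algorithms, including a recent one for $\epsilon\approx0.31$ [LL26].

**Local search and dag-like protocols.** With deterministic steps, our model is the communication analogue of PLS [Raz95], also known as dag-like communication [Sok17]. The closest lower bounds come from the lifting theorem of Garg et al. [GGKS18], applied to total search classes in [GKRS19]. The versions of this theorem known to us use index gadgets at least as long as the width being lifted. On inputs of length $N^2$ this stops at about $N$, the length of one mixed strategy. They also require deterministic steps.

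### 1.3 Definition of Lyapunov dynamics

A pair of mixed strategies is an *$\epsilon$-approximate Nash equilibrium* ($\epsilon$-ANE) if no unilateral deviation gains more than $\epsilon$ in expectation. The output of a protocol is a function of its transcript and public coins.

**Definition.** A *Lyapunov dynamics* of cost $C$ and progress probability $p$ for a two-party search problem has at most $2^C$ states, including an initial state $\omega_0$. Each state $\omega$ comes with

- a fixed list of $O(1)$ candidate solutions;
- a public-coin protocol of cost at most $C$ that outputs a state $\omega^+$;
- a deterministic protocol of cost at most $C$ that outputs $V(\omega)\in\mathbb R\cup\{\infty\}$.

On every input we require $V(\omega_0)<\infty$. We also require
$$\Pr[V(\omega^+)<V(\omega)]\ge p$$
whenever $V(\omega)<\infty$ and the list of $\omega$ contains no solution.

The value $\infty$ exempts states that violate an invariant. Decreases may be arbitrarily small, and increases arbitrarily large. Private memory can be included in the state, since announcing it costs no more than its length.

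Any protocol for $\epsilon/2$-ANE yields such a dynamics. Its states are $\omega_0$ and all pairs of uniform distributions on $O(\log N)$ actions. The step runs the protocol and subsamples the result [LMM03]. Set $V(\omega_0)=1$. For the other states, set $V=0$ if the pair is an $\epsilon$-ANE, which takes two bits to check, and $V=\infty$ otherwise.

## 2 Technical Overview

The proof has four steps.

1. A lower bound on Lyapunov dynamics for a flow problem.
2. A reduction from the flow problem to End-of-Line with randomized local protocols.
3. A reduction from End-of-Line to approximate Brouwer fixed points.
4. A game whose equilibria encode the fixed points.

### 2.1 Step 1: Lower bound for Imbalance

A *network* is a directed multigraph on $n$ vertices, with arc set $E$ and a distinguished vertex $v_0$. Given $z\in\{0,1\}^E$, call $e$ *active* if $z_e=1$, and put
$$\mathrm{ex}(v)=\#\{\text{active arcs into }v\}-\#\{\text{active arcs out of }v\}+\mathbf 1[v=v_0].$$
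The excesses sum to $1$, so some vertex is *imbalanced*, meaning $\mathrm{ex}(v)\neq0$. Let $b=O(\log n)$ be a perfect square with $b\ge1000\log_2|E|$.

> **Imbalance**
>
> **Input:** Alice holds $x\in(\mathbb F_2^b)^E$ and Bob holds $y\in(\mathbb F_2^b)^E$. Put $z_e=\langle x_e,y_e\rangle$.
>
> **Output:** An imbalanced vertex.

**Theorem 3.** *For each $\delta>0$ and all large $n$, there is a loopless network of degree $O_\delta(1)$ on $n$ vertices for which every Lyapunov dynamics for Imbalance satisfies $C/p\ge\tilde\Omega(n^{1-\delta})$.*

Evaluating $V(\omega)$ places the input in a rectangle. We cut each such rectangle into pieces in which a few arcs are fixed and the others look random. The network is chosen so that every piece is one of two extremes. Either an imbalanced vertex lies in a known small set, or the piece contains a complete copy of a hard communication problem. A step from the hard piece of least Lyapunov value then solves that problem too cheaply.

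### 2.2 Steps 2–4: Reduction to $\epsilon$-Nash

**Theorem 4.** *There is an absolute constant $\epsilon>0$ with the following property. For loopless networks of bounded degree and large $n$, the players can convert their Imbalance inputs, without communication, into a game with $n^{1/2+o(1)}$ actions each. Every strategy pair determines, independently of the inputs, a list of at most $625$ vertices. If the pair is an $\epsilon$-ANE, its list contains an imbalanced vertex.*

In [GR18], an action includes Alice's gadget inputs around one vertex. Ours have $\Theta(\log n)$ bits, so including them would enlarge the game polynomially. Instead, the nodes of our line carry short proofs of the inner products. An action then needs only the $o(\log n)$ bits that verify these proofs.

*Proof of Theorem 1.* Fix $\delta>0$ and take $n=\lfloor N^{2-\delta}\rfloor$. For large $N$, the game of Theorem 4 can be padded to size $N\times N$ by duplicating actions. A Lyapunov dynamics for $\epsilon$-ANE thus gives one for Imbalance with the same $C$ and $p$. Apply Theorem 3 and let $\delta\to0$. ∎

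*Proof of Corollary 2.* Suppose there is no such $\theta$. The gradient of $L$ is $2^{O(k)}$-Lipschitz. Hence, away from equilibria, a projected gradient step of size $2^{-O(k)}$ lowers $L$ by $2^{-O(k)}$. Take as states a sufficiently fine grid of spacing $2^{-O(k)}$.

The players approximate $L$ by exchanging $F_A(\theta)$ and $G_B(\theta)$ to $O(k)$ bits per coordinate. To approximate $\nabla L$, each also sends their own transposed Jacobian applied to the relevant part of $\nabla\Phi$. With enough precision the computed value decreases at each step. This gives $C=O(dk)$ and $p=1$, contradicting Theorem 1. ∎

## 3 Lyapunov Lower Bound for Imbalance

In this section we prove Theorem 3, starting from the following result.

**Theorem 5** ([GR18, Lemmas 3 and 4]). *There are a constant $\Delta$ and a finite gadget $g:\Sigma\times\Sigma\to\{0,1\}$ such that, for each large $m$, some network $H$ with at most $m$ vertices and degree at most $\Delta$ has the following property. If each arc is activated by $g$, applied to a symbol of Alice and a symbol of Bob, then finding an imbalanced vertex with probability $2/3$ takes $\tilde\Omega(m)$ bits.*

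Their End-of-Line problem accepts every imbalanced vertex as an answer, so their bound applies to this formulation. We may assume that $H$ has no loops or isolated vertices.

### 3.1 Structured rectangles

A nonempty set $X\subseteq(\mathbb F_2^b)^E$ is *dense on* $F\subseteq E$ if a uniform $x\in X$ satisfies
$$\Pr[x_T=\tau]\le2^{-0.9b|T|}\qquad\text{for all }T\subseteq F\text{ and all }\tau.$$
A rectangle $X\times Y$ is *structured with core $J$* if both sides are constant on $J$ and dense on $E\setminus J$. It then fixes $z_J$.

**Lemma 6.** *For every rectangle and integer $d\ge1$, one can declare at most a $2^{-d}$ fraction of all $x$, and of all $y$, to be bad so that the following holds. A deterministic protocol of cost $O(db)$ maps each input in the rectangle with neither side bad to a structured subrectangle that contains it and has a core of size at most $2d$.*

*Proof.* We use the density-restoring partition of [GPW17]. Given a set that is constant on $J$, choose an inclusion-maximal $T\subseteq E\setminus J$ for which some value $\tau$ has probability at least $2^{-0.9b|T|}$. The empty set always qualifies. Remove the part with $x_T=\tau$, label it $(T,\tau)$, and repeat on the remainder.

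By maximality, each part is dense off $J\cup T$. No label occurs twice. A part with a given nonempty $T$ takes at least a $2^{-0.9b|T|}$ fraction of the remainder. So the number of such parts is at most
$$b|E|\cdot2^{0.9b|T|}\le2^{0.91b|T|}.\tag{1}$$

Starting with $J=\emptyset$, the players take turns. The speaker partitions her current set and announces the label $(T,\tau)$ of her part. The other player announces his own values on $T$. Both restrict their sets accordingly, and $T$ is added to $J$.

They stop at the first turn after the opening one in which $T=\emptyset$. Both sets are then dense off $J$. They abort if $|J|$ would exceed $2d$. The cost is $O(db)$.

Fix a sequence of sets $T_1,T_2,\dots$ of total size $k$. Alice's current set is determined by this sequence and her own values on the earlier sets. Suppose her turns account for at least $k/2$ coordinates. Then by (1), at most a $2^{-0.045bk}$ fraction of all $x$ can produce the sequence, whatever $y$ is.

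Call $x$ bad if it can produce such a sequence with $k>2d$, and likewise for $y$. There are at most $(2|E|)^k$ sequences of total size $k$, so the bad fraction is at most
$$\sum_{k>2d}\big(2|E|\,2^{-0.045b}\big)^k\le2^{-d}.$$
Every aborting input has a bad side. ∎

The next lemma finds an entire smaller gadget composition inside any structured rectangle.

**Lemma 7.** *Let $k$ be constant and $n$ large, and let $X,Y$ be dense on $F$. There are maps $u\mapsto x(u)\in X$ and $v\mapsto y(v)\in Y$, defined on all of $(\mathbb F_2^k)^F$, such that $\langle x(u)_e,y(v)_e\rangle=\langle u_e,v_e\rangle$ for all $u,v$ and $e\in F$.*

*Proof.* Choose independent uniform invertible matrices $M_e$. Split the $b$ coordinates into a block of size $k$ and two blocks of size at most $b/2$. It suffices to find, for all $u$ and $v$, elements satisfying
$$M_ex_e=(u_e,0,*)\quad\text{and}\quad M_e^{-\top}y_e=(v_e,*,0)\qquad(e\in F).$$
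We show that the required $x$ all exist with probability $1-o(1)$. The argument for $y$ is the same.

For $\kappa\in\mathbb F_2^k$, let $\psi_{e,\kappa}(a)=\sum_\xi(-1)^{\langle\xi,M_ea\rangle}$, where $\xi$ ranges over the nonzero vectors of the form $(\kappa,*,0)$. By Fourier expansion, the fraction of $x\in X$ suitable for $u$ is a positive multiple of
$$1+\sum_{\emptyset\ne S\subseteq F}\ \sum_{\kappa\in(\mathbb F_2^k)^S}\pm D_{S,\kappa},\qquad D_{S,\kappa}=\mathop{\mathbb E}_{x\in X}\prod_{e\in S}\psi_{e,\kappa_e}(x_e).\tag{2}$$
Only the signs depend on $u$.

Put $Q=2^b$. Each $\psi$ has $t\le\sqrt Q$ terms. The matrix $M_e^\top$ maps two distinct nonzero vectors to a uniform pair of distinct nonzero vectors. Therefore
$$\mathbb E_{M_e}[\psi(a)\psi(a')]=(d_1-d_2)\big(Q\mathbf 1_{a=a'}-1\big)+d_2\big(Q\mathbf 1_{a=0}-1\big)\big(Q\mathbf 1_{a'=0}-1\big),$$
where $d_1=\frac t{Q-1}\le2Q^{-1/2}$ and $d_2=\frac{t(t-1)}{(Q-1)(Q-2)}\le\min(d_1,2/Q)$.

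Write $D_{S,\kappa}^2$ using two independent samples $x,x'$, and expand the product of these expressions over $e\in S$. A term with $j$ indicators is nonzero with probability at most $Q^{-0.9j}$: apply density first to $x'$, and then to $x$. Hence
$$\mathbb E\,D_{S,\kappa}^2\le\big(4Q^{-0.4}+8Q^{-0.8}\big)^{|S|}\le\big(9Q^{-0.4}\big)^{|S|}.$$
It follows that
$$\mathbb E\sum_{S,\kappa}|D_{S,\kappa}|\le\big(1+3\cdot2^kQ^{-0.2}\big)^{|E|}-1=o(1).$$
By Markov's inequality, with probability $1-o(1)$ expression (2) is positive for every $u$. ∎

### 3.2 A network that survives restrictions

Let $G$ be a simple $D$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $D/100$. Such graphs exist for a large even constant $D$ and all large $n$ [Fri08]. Put $K=4\Delta\lceil4/\delta\rceil$. Our network replaces each edge of $G$ by $K$ arcs in each direction, and $v_0$ is arbitrary. Let $H$ be given by Theorem 5 with $m=\lfloor n^{1-\delta}\rfloor$.

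We use a closure argument of the kind familiar from resolution lower bounds on expanders [BW01]. Let $\rho$ assign values to at most $2d$ arcs, where $d\le n/100$. Start with $S=\emptyset$. Call an edge of $G$ *blocked* if it touches $S$ or has an arc assigned by $\rho$. While some vertex outside $S$ has more than $D/20$ blocked edges, add it to $S$.

The process ends with $|S|<d$. Indeed, by the expander mixing lemma, $d$ vertices span at most $Dd/100$ edges. Reaching $|S|=d$ would therefore imply $Dd/20<4d+Dd/100$, which is false.

Call $\rho$ *easy* if every extension of it has an imbalanced vertex in $S$, and *hard* otherwise. The empty assignment is hard.

**Lemma 8.** *If $\rho$ is hard, then each arc can be replaced by a constant or by an arc variable of $H$, with the arcs of $\rho$ keeping their values, so that*
$$\mathrm{ex}(v)=\sum_{u\in\pi^{-1}(v)}\mathrm{ex}_H(u)\qquad\text{for all }v.$$
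*Here $\pi:V(H)\to V(G)$ is a map with fibres of size at most $K$.*

*Proof.* Fix all arcs of blocked edges according to an extension of $\rho$ that balances $S$. Let $G'$ consist of the $n'$ vertices outside $S$ and the unblocked edges. Each of its vertices has lost at most $D/20$ edges. So every $U\subseteq V(G')$ with $|U|\le n'/2$ has at least $(0.49-0.05)D|U|\ge D|U|/3$ boundary edges in $G'$.

*Routing.* We route along random walks, as in [BFU94]. Add loops to make $G'$ regular. By Cheeger's inequality, after $\ell=O(\log n)$ steps of the lazy walk every transition probability is at least $1/(2n')$.

Choose the values $\pi(u)\in V(G')$ independently and uniformly. For each arc $(u,u')$ of $H$, choose an $\ell$-step walk conditioned to go from $\pi(u)$ to $\pi(u')$. Its law is pointwise at most twice that of a stationary walk. So it visits a given vertex with probability at most $2(\ell+1)/n'$.

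Split the arcs of $H$ into $2\Delta$ matchings. The walks of one matching are independent. The chance that $\lceil4/\delta\rceil$ of them visit a given vertex is at most
$$\big(2m(\ell+1)/n'\big)^{\lceil4/\delta\rceil}\le n^{-2}.$$
We can therefore fix the choices so that each vertex lies on at most $K/2$ walks. This also bounds the fibres. Shorten the walks to simple paths.

*Cancelling the excess.* With all unblocked arcs set to zero, each vertex of $G'$ has excess at most $KD/20+1$ in absolute value. These excesses sum to $1$. We want a flow that leaves excess $1$ at the image of the distinguished vertex of $H$, and $0$ elsewhere.

A set $U$ with $|U|\le n'/2$ must send or receive at most $(KD/20+2)|U|\le(K/2)\cdot D|U|/3$ units. By max-flow min-cut, an integral flow of this kind exists with at most $K/2$ units per edge. Realize it by setting arcs to $1$.

Every edge of $G'$ still has $K/2$ unused arcs in each direction. Along each path, set one unused forward arc per edge equal to the corresponding variable of $H$. Set the remaining arcs to zero. ∎

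Call a structured rectangle with a core of size at most $2d$ easy or hard according to the assignment it fixes.

**Lemma 9.** *On a hard structured rectangle, solving Imbalance with probability $2/3$ on every input takes $\tilde\Omega(n^{1-\delta})$ bits.*

*Proof.* The gadget $g$ and both constants can be written as inner products over $\mathbb F_2^{|\Sigma|}$. Given inputs for Theorem 5, the players apply the substitution of Lemma 8 and then the maps of Lemma 7. This produces an input in the rectangle without communication. If $v$ is imbalanced, so is some vertex of $\pi^{-1}(v)$, and $O(1)$ more bits identify it. ∎

### 3.3 Proof of Theorem 3

Put $d=2C+1$. We may assume $d\le n/100$.

Consider all pairs of a state and a leaf of its evaluation protocol with finite value. There are at most $4^C$ of them. List their rectangles as $R_1,R_2,\dots$ in nondecreasing order of value.

We clean these rectangles in order, following [GGKS18]. At stage $i$, remove from $R_i$ all $x$ and $y$ declared bad at earlier stages, and apply Lemma 6 to what remains. Call the resulting structured rectangles the *pieces of stage $i$*. In total, at most half of all $x$, and half of all $y$, become bad.

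**Case 1: Some piece is hard.** Take a hard piece $P$ of least stage $i$, and let $\omega$ be its state. The players solve Imbalance on $P$ as follows.

1. They test the vertices listed by $\omega$, and stop if one is imbalanced.
2. They sample $\omega^+$ and evaluate $V(\omega^+)$, independently $\lceil2/p\rceil$ times. With probability at least $1-e^{-2}>2/3$, some value is below $V(\omega)$. This identifies a rectangle $R_j$ containing the input, with $j<i$.
3. Inputs in $P$ were not declared bad at any stage up to $j$. So the protocol of Lemma 6 identifies a piece of stage $j$ containing the input.
4. That piece is easy, by the choice of $i$. They test the at most $d$ vertices of its set $S$.

Testing a vertex takes $O(b)$ bits, so the total cost is $O(C/p+Cb)$.

**Case 2: Every piece is easy.** Let $P$ be the rectangle of all inputs with neither side bad. Each side contains at least half of the whole space. So $P$ is structured with empty core, and hence hard. On $P$, evaluating $V(\omega_0)$ identifies some $R_j$, and Steps 3 and 4 solve Imbalance at cost $O(Cb)$.

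In both cases Lemma 9 gives $C/p+Cb\ge\tilde\Omega(n^{1-\delta})$. Since $b=O(\log n)$, the theorem follows. ∎

## 4 End-of-Line with Short Proofs

We use the Merlin–Arthur protocol for inner product of Aaronson and Wigderson [AW09], together with Bennett's uncomputation [Ben73]. Lines whose nodes carry unique algebraic proofs also appear in cryptographic hardness results for PPAD [CHK+19].

**Lemma 10.** *There is a fixed host digraph with $n^{1+o(1)}$ nodes, degree $n^{o(1)}$ and a start node $o$, in which each node names a network vertex. Every input $(x,y)$ selects a subgraph $\Gamma$ such that:*

1. *$\Gamma$ is a disjoint union of nontrivial directed paths and cycles, and one path starts at $o$. Every other endpoint names an imbalanced vertex.*
2. *There is a set $\mathbb F$ of size $O(\log^{0.6}n)$ such that, for each node $w$ and $\tau\in\mathbb F$, Alice has a message $\mathrm{msg}(w,\tau)$ of $o(\log n)$ bits. From $w$, $\tau$ and this message, Bob computes a subgraph of the host. For each $w$ and all but an $o(1)$ fraction of $\tau$, his answer is the radius-two neighborhood $\Gamma_w$ of $w$ in $\Gamma$. Here $\Gamma_w$ is empty if $w\notin\Gamma$.*

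*Proof.* Add an arc $e_0$ into $v_0$ with no tail, and give it fixed public inputs that make it active. Let $\beta=\sqrt b$. Take a field $\mathbb F$ of characteristic two and size $\Theta(\log^{0.6}n)$, with distinct elements $t_1,\dots,t_\beta$.

Split $x_e$ into $\beta$ blocks. Let $x_{e,j}$ be the polynomial of degree below $\beta$ whose values at $t_1,\dots,t_\beta$ form block $j$, and define $y_{e,j}$ likewise. Put
$$P_{e,k}=\sum_{j\le k}x_{e,j}\,y_{e,j},\qquad\text{so that}\qquad z_e=\sum_iP_{e,\beta}(t_i).$$

*Nodes.* A node is a tuple $(v,e,k,\Pi)$. Here $e$ is an arc at $v$, the level $k$ lies in $\{0,\dots,\beta\}$, and $\Pi$ assigns a polynomial of degree below $2\beta$ to every arc at $v$. There are $n^{o(1)}$ nodes per vertex. The host joins all ordered pairs of distinct nodes whose vertices are equal or adjacent.

A node belongs to $\Gamma$ if $e$ is active, $\Pi_e=P_{e,\beta}$, and $\Pi_{e'}=P_{e',k}$ for all $e'\ne e$. These conditions determine $\Pi$, so we omit it from the notation.

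*Edges.* An active arc $e$ from $u$ to $v$ contributes the path
$$(u,e,\beta)\to\dots\to(u,e,0)\to(v,e,0)\to\dots\to(v,e,\beta).$$
The arc $e_0$ contributes only the second half. Its first node $o$ is independent of the inputs.

Add the edge $(v,e,\beta)\to(v,e',\beta)$ whenever, for some $i$, the arc $e$ is the $i$-th active arc into $v$ and $e'$ is the $i$-th active arc out of $v$. An endpoint other than $o$ comes from an unmatched arc, so its vertex is imbalanced.

*Protocol.* For $w=(v,e,k,\Pi)$, Alice sends $x_{e',j}(\tau)$ for all arcs $e'$ at $v$ and all $j$. She also sends the blocks numbered $k-2,\dots,k+2$, where they exist, of every arc at $v$ or at a neighbor of $v$. This takes $O(\beta\log|\mathbb F|)=o(\log n)$ bits.

Bob checks each required polynomial identity at $\tau$, and checks that $\sum_i\Pi_e(t_i)=1$. If a check fails, he outputs the empty graph. Nodes of $\Gamma$ always pass, and any other node passes for at most a $2\beta/|\mathbb F|=o(1)$ fraction of $\tau$.

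For a node of $\Gamma$, he can follow two edges in either direction. A change of level adds or subtracts the product of one pair of blocks for each other arc. Crossing an arc at level $0$ keeps $\Pi_e$, with all other polynomials zero. At level $\beta$, the tuple $\Pi$ shows which arcs are active. ∎

## 5 A Brouwer Function with a Clock

As in [HPV89, Rub16], we embed $\Gamma$ as a curve. Points close to the curve move forward, and points somewhat farther away move backward. We add a rotating *clock* that records the position within an edge, which avoids any case analysis at corners. From now on, all constants in $O(\cdot)$ are absolute.

### 5.1 Preliminaries

**Names.** Partition the host nodes into $n^{1/2+o(1)}$ *rows* of size $n^{1/2+o(1)}$, and let $a(w)$ be the row of $w$. A node touches its own row, and a host edge touches the rows of its ends. Greedily give every node and host edge a *color* $c(\cdot)$, so that objects touching a common row have different colors. This takes $n^{1/2+o(1)}$ colors.

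A row $a$ and a color $c$ thus identify at most one object. Let $\nu(a,c)$ be that object if it is a node, and its tail if it is an edge. Otherwise $\nu(a,c)$ is undefined.

**Points.** Take a prime $q=\Theta(\log^{0.1}n)$ and put $m=\lceil q^{-3/2}\log n\rceil$. The elements of $\mathbb F_q^2$ are *cells*. A *point* $X$ assigns to each cell $s$ a triple
$$X(s)=(X_1(s),X_2(s),X_3(s))\in[-1,1]^m\times[-1,1]^m\times[-1,1]^2.$$
The third block is the clock. Put
$$|X(s)|^2=\tfrac1m\|X_1(s)\|_2^2+\tfrac1m\|X_2(s)\|_2^2+\|X_3(s)\|_2^2.$$
Let $\|X\|^2$ be the average of this quantity over all cells, and let $\|X\|_\infty=\max_s|X(s)|$. Inner products are normalized in the same way. A subscript $\ell$ means that the average is taken over a set $\ell$ of cells. All distances are at most $4$.

**Codewords.** Give every row and color a codeword $\mathrm{Enc}(\cdot)\in\{\pm1\}^{q^2m}$, with all pairwise inner products $o(1)$ in absolute value. Random codewords work, since $q^2m=\omega(\log n)$.

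A row $a$ is *heavy* for $X$ if $\langle X_1,\mathrm{Enc}(a)\rangle\ge1/5$. Heavy colors are defined in the same way using $X_2$. There are at most $25$ of each, because a sum of $26$ codewords has norm $\sqrt{26}+o(1)<26/5$.

### 5.2 Embedding the line

Regard each edge of $\Gamma$ as a unit interval of *positions*. The position at $t\in[0,1]$ has *phase* $t\bmod1$. We write $\xi+\sigma$ for the position reached by moving a signed distance $\sigma$ from $\xi$, stopping if an endpoint of $\Gamma$ is met.

We map positions to points as follows. On the edge $e=(w,w')$, the first two blocks of $\gamma$ pass linearly through the encodings of
$$(a(w),c(w)),\quad(a(w),c(e)),\quad(a(w'),c(e)),\quad(a(w'),c(w'))\tag{3}$$
at $t=0,\frac13,\frac23,1$. The clock is $(\cos2\pi t,\sin2\pi t)$ in every cell. The map $\gamma$ is $9$-Lipschitz for $\|\cdot\|_\infty$.

**Lemma 11.** *If $\|\gamma(\xi)-\gamma(\xi')\|\le r\le1/10$, then $\xi$ and $\xi'$ are within distance $r/4$ along $\Gamma$.*

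*Proof.* We first check that distinct positions of the same phase $t$ have images at distance at least $1-o(1)$.

- If $t=0$, the two nodes differ in row or in color.
- If $0<t\le1/3$, the two edges have distinct tails. Either the rows differ, or the four colors involved are distinct. The case $2/3\le t<1$ is symmetric.
- If $1/3<t<2/3$, either the edge colors differ, or the edges touch disjoint sets of rows.

Now the clocks show that the phases of $\xi$ and $\xi'$ differ by at most $r/4$. Move the positions by a total of at most $r/4$ to make the phases agree. If phase $0$ lies between them, move each to its nearest node. Otherwise move one within its edge. The images are now within $r+9r/4<1/2$, so the positions coincide. ∎

### 5.3 Constructing the function

Fix $h=10^{-3}$. Given $X$, look for a position $\xi^\circ$ with $\|X-\gamma(\xi^\circ)\|\le5h$. If there is none, set $f(X)=\gamma(o)$.

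Otherwise, the direction of the average clock of $X$ defines a phase close to that of $\xi^\circ$. Move $\xi^\circ$ by the difference of the two phases, and call the result $\xi$. By Lemma 11, $\xi$ does not depend on the choice of $\xi^\circ$. With $r=\|X-\gamma(\xi)\|$, set
$$f(X)=(1-\kappa(r))\,\gamma\big(\xi+\sigma(r)\big)+\kappa(r)\,\gamma(o).$$
Here $\sigma$ equals $1/4$ for $r\le h$ and $-1/4$ for $r\ge2h$. The function $\kappa$ equals $0$ for $r\le2h$ and $1$ for $r\ge3h$. Both are linear in between.

**Lemma 12.** *If $\|f(X)-X\|\le h/10$, then $\Gamma$ has an endpoint $w\ne o$ whose row and color are both heavy for $X$.*

*Proof.* We show that $r<3h$ and that $\xi$ is within $1/4$ of an endpoint $w\neq o$. This suffices, because $\gamma(\xi)$ then gives weight $1$ to $a(w)$ and weight at least $1/4$ to $c(w)$.

Suppose first that $f(X)$ lies on the curve. We may take its position as $\xi^\circ$. The phase correction is at most $h/40$, so $r<h$ and $f(X)=\gamma(\xi+1/4)$. A full quarter turn would put $f(X)$ at distance at least $\sqrt2$ from $\gamma(\xi)$, which is impossible. So the move stops at the last node of a path.

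Suppose next that $f(X)$ is off the curve. Then $2h<r<3h$ and
$$f(X)=(1-\kappa)\,\gamma(\xi-1/4)+\kappa\,\gamma(o).$$
If the backward move stops at an endpoint, that endpoint is not $o$, since otherwise $f(X)=\gamma(o)$. In that case we are done.

If the move does not stop, the clocks of $\gamma(\xi-1/4)$ and $\gamma(\xi)$ are orthogonal. So the clocks of $f(X)$ and $\gamma(\xi)$ have inner product at most $\kappa$. Since $\|f(X)-\gamma(\xi)\|\le4h$, we get $\kappa\ge1-4h$, and hence $\|\gamma(\xi)-\gamma(o)\|\le20h$. By Lemma 11, $\xi$ is within $5h$ of $o$. The backward move then does stop, a contradiction. ∎

### 5.4 Local evaluation

A *line* is the graph of an affine function $\mathbb F_q\to\mathbb F_q$. The values of a random affine function are pairwise independent and uniform. By Chebyshev's inequality, the average of a bounded function over a random line is within $o(1)$ of its average over all cells, with probability $1-o(1)$.

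Let $X'$ be a partial point on a line $\ell$, and let $\Gamma'$ be a subgraph of the host. Define $f(X',\ell,\Gamma')$ by the recipe of Section 5.3, taking averages over $\ell$ and positions from $\Gamma'$. The result is a full point. Choices are made by a fixed rule, and the result is $\gamma(o)$ whenever the recipe does not apply.

Let $\Gamma'$ be empty or of the form $\Gamma_w$. Call it *adequate for $X$* if one of the following holds:

- $X$ is more than $4h$ from the whole curve;
- $\Gamma'$ contains all positions within $1/2$ of some $\xi^*$ with $\|X-\gamma(\xi^*)\|\le4h$.

**Lemma 13.** *Let $\eta>0$ be a small constant and let $\Gamma'$ be adequate for $X$. For all but an $o(1)$ fraction of lines $\ell$, every $X'$ with $\|X'-X\|_\ell\le\eta$ satisfies $\|f(X',\ell,\Gamma')-f(X)\|_\infty=O(\eta)$.*

*Proof.* Apply the sampling bound to the two clock coordinates, and to the squared distances from $X$ to an $\eta$-net of $\gamma(\Gamma')$. On almost every line, the recipe then obtains the average clock and all distances to $\gamma(\Gamma')$ within $O(\eta)$.

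If $X$ is more than $4h$ from the curve, all true and estimated distances exceed $3h$. Both outputs are then $\gamma(o)$.

Otherwise, both computations find a starting position, and by Lemma 11 it lies within $3h$ of $\xi^*$. All subsequent moves stay within $1/2$ of $\xi^*$, where $\Gamma'$ agrees with $\Gamma$. So the two values of $\xi$ differ by $O(\eta)$, and so do the two values of $r$. The claim follows because $\sigma$, $\kappa$ and $\gamma$ are Lipschitz. ∎

## 6 The Game

We now prove Theorem 4. The game combines the imitation game of [MT05] and the hide-and-seek game of [Alt94] with two ideas of [GR18]: actions hold partial points, and each player supplies half of a node's name. Let $\lambda$ be a small absolute constant with $1/\lambda$ an integer.

### 6.1 Strategies

Let $I$ be the set of pairs $(\ell,\tau)$, where $\ell$ is a line and $\tau\in\mathbb F$. Thus $|I|=O(\log^{0.8}n)$. Alice chooses

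- an index $i=(\ell,\tau)\in I$ and a trap $T_A\subseteq\mathbb F_q$;
- a partial point $X'$ on $\ell$;
- a name $a$, which is a row or $\bot$;
- a table of at most $25$ messages, keyed by distinct strings in $\{\pm1\}^{qm}$.

Bob chooses

- an index $j\in\mathbb F_q$ and a trap $T_B\subseteq I$;
- a partial point $Y'$ on $\{j\}\times\mathbb F_q$;
- a name $c$, which is a color or $\bot$.

Partial points are stored as lists of $q$ cell values, with entries that are multiples of $\lambda$. Everything except the names takes $o(\log n)$ bits. So each player has $n^{1/2+o(1)}$ actions.

### 6.2 Utilities

The two partial points share exactly one cell, $s=(j,\ell(j))$.

**Hiding the indices.** Put
$$Z=\Big(\mathbf 1[j\in T_A]-\frac{|T_A|}q\Big)-\Big(\mathbf 1[i\in T_B]-\frac{|T_B|}{|I|}\Big).$$

**Naming a node.** Alice's naming payoff $S_A$ is the inner product of $Y'_1$ and $\mathrm{Enc}(a)$ over Bob's cells. Bob's is $S_B=\langle X'_2,\mathrm{Enc}(c)\rangle_\ell$. For either player, the name $\bot$ pays $0.3$ and leaves $\nu(a,c)$ undefined.

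**Passing the message.** Let $M=1$ if $\nu(a,c)$ is undefined, or if the table holds $\mathrm{msg}(\nu(a,c),\tau)$ under the key $\mathrm{Enc}(c)|_\ell$. Otherwise let $M=0$.

**Evaluating the function.** Bob applies his procedure from Lemma 10 to $\nu(a,c)$, $\tau$ and the entry under that key, and obtains a subgraph $\Gamma'$. If the node or the entry is missing, $\Gamma'$ is empty. Put $F=f(X',\ell,\Gamma')$.

The utilities are
$$U_A=Z+S_A+\lambda M-\lambda\,|X'(s)-Y'(s)|^2,\qquad U_B=-Z+S_B-\lambda\,|Y'(s)-F(s)|^2.$$
Alice's matrix depends only on $x$, and Bob's only on $y$.

### 6.3 Analysis

Fix a $\lambda^2$-ANE. For a cell $s$ with first coordinate $j$, let $Y(s)=\mathbb E[Y'(s)\mid j]$, or $0$ if Bob never plays $j$. The point $Y$ depends only on Bob's mixed strategy.

**Proposition 14.** $\|f(Y)-Y\|=O(\lambda^{1/4})$.

The proof takes four claims.

**Claim 15.** *Each index is within $O(\lambda)$ of uniform in total variation distance.*

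*Proof.* Let $t$ be the distance for Alice's index. Bob's best trap earns $t$, and his trap affects nothing else. So he earns at least $t-\lambda^2$ from it, at Alice's expense. By resampling her index uniformly, she recovers this amount and loses only $O(\lambda)$ in the other terms. Hence $t=O(\lambda)$. The argument for Bob is the same. ∎

**Claim 16.** $\mathbb E\|X'-Y\|_\ell^2=O(\lambda)$.

*Proof.* For a fixed action of Alice, her expected imitation loss is $\lambda\,\mathbb E_j|X'(s)-Y(s)|^2$ plus a variance term that does not depend on $X'$. Replacing $X'$ by a rounding of $Y|_\ell$ reduces the first term to $O(\lambda^3)$. This deviation gains at most $\lambda^2$, so $\mathbb E|X'(s)-Y(s)|^2=O(\lambda)$. Claim 15 lets us replace $j$ by a uniform index. ∎

Define the *score* of a row $a$ as $\langle Y_1,\mathrm{Enc}(a)\rangle$, of a color $c$ as $\langle Y_2,\mathrm{Enc}(c)\rangle$, and of $\bot$ as $0.3$. A name is *good* if its score is within $0.05$ of the best score available to that player. A good name is either heavy for $Y$ or equal to $\bot$. So there are at most $26^2$ good pairs.

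Write $\Gamma_{a,c}=\Gamma_{\nu(a,c)}$, which we take to be empty when $\nu(a,c)$ is undefined.

**Claim 17.** *Both names are good with probability $1-O(\sqrt\lambda)$. For every good pair, $\Gamma_{a,c}$ is adequate for $Y$.*

*Proof.* By Claims 15 and 16, the expected naming payoff of any name is its score up to $O(\sqrt\lambda)$. Changing a name alters the other terms by $O(\lambda)$. So each player's expected score is within $O(\sqrt\lambda)$ of the best, and Markov's inequality gives the first assertion.

For the second, suppose $\|Y-\gamma(\xi^*)\|\le4h$, with $\xi^*$ on an edge $e$. Each player has a name of score at least $1/2-4h-o(1)$. So good names score at least $0.44$, and must have positive weight in $\gamma(\xi^*)$. Only one block changes at a time along (3), so $(a,c)$ is one of the four pairs listed there. Hence $\nu(a,c)$ is an end of $e$. Its radius-two neighborhood contains $e$ and the edges adjacent to $e$. ∎

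**Claim 18.** *With probability $1-O(\sqrt\lambda)$, Bob's subgraph $\Gamma'$ equals $\Gamma_{a,c}$.*

*Proof.* On all but an $o(1)$ fraction of lines, the at most $25$ heavy colors have distinct keys, by the sampling bound. On such a line, Alice can fill her table with the right message for every heavy color, leaving the rest of her action unchanged.

By Claims 15 and 17, this deviation achieves $\mathbb EM\ge1-O(\sqrt\lambda)$. Her equilibrium strategy falls short of it by at most $\lambda$.

For each good pair, the right message misleads Bob on only an $o(1)$ fraction of $\tau$. A union bound over the good pairs, together with Claim 15, finishes the proof. ∎

*Proof of Proposition 14.* By Claim 16, we have $\|X'-Y\|_\ell\le\lambda^{1/4}$ with probability $1-O(\sqrt\lambda)$. Apply Lemma 13 with $\eta=\lambda^{1/4}$ to each good pair. Claims 15, 17 and 18 then give $\|F-f(Y)\|_\infty=O(\lambda^{1/4})$ with probability $1-O(\sqrt\lambda)$. Consequently,
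$$\mathbb E\,|F(s)-f(Y)(s)|^2=O(\sqrt\lambda).\tag{4}$$

Bob could replace $Y'$ by a rounding of $f(Y)$ on his cells. By (4) and the equilibrium condition, $\mathbb E|Y'(s)-F(s)|^2=O(\sqrt\lambda)$. Using (4) again gives $\mathbb E|Y'(s)-f(Y)(s)|^2=O(\sqrt\lambda)$.

The players randomize independently, so $\mathbb E[Y'(s)\mid j,\ell]=Y(s)$. By Jensen's inequality, $\mathbb E|Y(s)-f(Y)(s)|^2=O(\sqrt\lambda)$. Finally, $s$ is within $O(\lambda)$ of uniform by Claim 15. ∎

*Proof of Theorem 4.* Choose $\lambda$ so that Proposition 14 gives $\|f(Y)-Y\|\le h/10$. List the vertices named by $\nu(a,c)$, over all heavy rows $a$ and heavy colors $c$ of $Y$. This list has at most $625$ entries and does not depend on the inputs. By Lemmas 12 and 10, it contains an imbalanced vertex.

The utilities are bounded by an absolute constant. Rescaling them to $[0,1]$ and rounding to constant precision gives the theorem with $\epsilon=\Omega(\lambda^2)$. ∎
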